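# Diffusion in a 1/r force field: scaling and selection without symmetry or detailed balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle diffusing on a line in a logarithmic potential relaxes through a scaling solution that is selected by the tail of the initial condition. We prove that this selection requires neither one dimension, nor symmetry, nor a potential. For Fokker–Planck equations in any dimension whose diffusion matrix and confining force are scale invariant at infinity, we obtain an asymptotic formula that is uniform over all initial conditions. It has four consequences: (i) the selected exponent is $\beta=\min(a/2,1)$, where $a$ is the tail exponent of the initial deviation; (ii) in the marginal regime $a>2$ the amplitude is an explicit linear functional of the initial condition; (iii) for tails of one sign, a scaling form exists if and only if the initial deviation is regularly varying; (iv) in one dimension, when the amplitude in (ii) vanishes, further transitions occur at $a=4,6,\dots$, and every solution with $\beta>1$ is realized.

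## 1. Introduction

A restoring force that decays as the inverse of the distance appears in models of laser-cooled atoms, of condensation and of DNA denaturation. In one dimension the corresponding Fokker–Planck equation is, at large $x$,

$$\partial_tP=\partial_x\Big(\frac bxP\Big)+\partial_x^2P. \tag{1}$$

For $b>1$ there is a steady state $P^*\sim x^{-b}$, and it is approached algebraically in time.

Hirschberg, Mukamel and Schütz [1, 2] studied the relative deviation $G=P/P^*-1$ for initial conditions $G_0\sim Ax^{-a}$. They found $G\approx t^{-\beta}f(x/\sqrt t)$ with $\beta=\min(a/2,1)$, and a second scaling form on the scale $t^{1/(b+1)}$. Their calculation uses a mapping to a Schrödinger equation and Bessel eigenfunctions. It is carried out for potentials that are exactly logarithmic outside an interval, and extended by a rescaling argument. For $a>2$ it leaves the amplitude undetermined.

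That method is unavailable when the force and the diffusion matrix depend on direction. In general the steady state is then unknown and carries a current, and the generator is not self-adjoint. Even the tail exponent of $P^*$ depends on the full angular structure of the coefficients.

We show that the selection rule nevertheless survives, with the same threshold. No rate of convergence of the coefficients at infinity is needed. We also determine the missing amplitude, prove a converse, and classify the exceptional one-dimensional initial conditions for which the amplitude vanishes. These last three results go beyond [1] already for equation (1).

Section 2 states the results. Section 3 explains the origin of the threshold and compares with earlier work. Section 4 gives applications, and Section 5 concludes. The proofs are in Appendices A–D.

## 2. The scaling solution and its universality

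### 2.1. Formulation of the problem

We consider

$$\partial_tP=L^\dagger P=\nabla\cdot(D\nabla P-FP),\qquad L=\nabla\cdot D\nabla+F\cdot\nabla \tag{2}$$

on $\mathbb R^d$. The force $F$ is smooth, and $D$ is smooth, symmetric and positive definite. For $d=1$ we take $D$ even and $F$ odd, and work on the half-line with a reflecting origin; the unit sphere is then a single point. We write $r=|x|$, $\theta=x/r$ and $\langle x\rangle=\max(1,r)$.

**(H1)** As $R\to\infty$, $D(Rx)\to D_\infty(x)$ and $RF(Rx)\to F_\infty(x)$, with all derivatives, locally uniformly in $x\ne0$. The matrix $D_\infty$ is positive definite.

Let $L_\infty$ be the operator with the limiting coefficients. On functions homogeneous of degree $s$ it reduces to an elliptic operator on the sphere, with principal eigenvalue $\lambda(s)$. The principal eigenfunctions of this operator and its adjoint give positive functions $w_s$ and $z_s$, homogeneous of degrees $s$ and $2-d-s$, with

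$$L_\infty w_s=\lambda(s)\,w_s/r^2,\qquad L_\infty^\dagger z_s=\lambda(s)\,z_s/r^2. \tag{3}$$

The second assumption is that the force confines.

**(H2)** $\lambda(2)<0$.

The function $\lambda$ is convex, vanishes at $0$ and tends to infinity (Appendix A). It therefore has exactly one more zero, $\kappa>2$. For equation (1), $\lambda(s)=s(s-b-1)$, so (H2) means $b>1$, and $\kappa=b+1$.

Define $h\propto w_\kappa$, $p_\infty\propto z_\kappa$ and $\hat h\propto z_0/z_\kappa$, normalized by

$$\max_{r=1}h=1,\qquad \lambda'(\kappa)\int_{r=1}hp_\infty=1,\qquad -\lambda'(0)\int_{r=1}\hat hp_\infty=1. \tag{4}$$

Both $h$ and $\hat h$ have degree $\kappa$. Recall that a positive function $N$ is *regularly varying* with index $\rho$ if $N(cR)/N(R)\to c^\rho$ for all $c>0$.

**Proposition 1.** *Equation (2) has a unique stationary probability density $P^*$. Let $\hat Lv=L^\dagger(P^*v)/P^*$ be the time-reversed generator. There are unique functions $\varphi,\hat\varphi$, bounded below, such that*

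$$L\varphi=\hat L\hat\varphi=1,\qquad \varphi(0)=\hat\varphi(0)=0.$$

*The function $H(R)=\max_{|x|\le R}\varphi$ is regularly varying with index $\kappa$, and*

$$\frac{\varphi(Rx)}{H(R)}\to h(x),\qquad \frac{\hat\varphi(Rx)}{H(R)}\to\hat h(x),\qquad R^{d-2}H(R)P^*(Rx)\to p_\infty(x). \tag{5}$$

*The limits hold with all derivatives for $x\neq0$. The first two are locally uniform on $\mathbb R^d$.*

We put $\Phi(x)=H(\langle x\rangle)$, which is comparable to $\varphi$ and $\hat\varphi$ at large $r$. For $d=1$, $D=1$ and $F=-V'$,

$$\varphi(x)=\hat\varphi(x)=\int_0^xdy\,e^{V(y)}\int_0^ydz\,e^{-V(z)}, \tag{6}$$

which is the mean time needed to reach $x$ from the origin.

The initial deviation is the measure $\nu=P(\cdot,0)-P^*$, and $G=P/P^*-1$ solves $\partial_tG=\hat LG$. By linearity, $\nu$ may be any finite signed measure of total mass zero.

### 2.2. The solution for an arbitrary initial condition

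Let $q_t(x,u)$ be the transition density of the diffusion generated by $L_\infty$ and absorbed at the origin. Let $S_t(x)=\int q_t(x,u)\,du$ be its survival probability. Define

$$\Psi(x,u)=\frac{q_1(x,u)}{h(x)\,\hat h(u)\,p_\infty(u)},\qquad \Sigma(x)=\frac{S_1(x)}{h(x)}. \tag{7}$$

These functions depend only on $D_\infty$ and $F_\infty$. Set $\varphi_R(x)=\varphi(x)/H(R)$ for $|x|\le R$, and $\varphi_R(x)=h(x/R)$ otherwise.

**Theorem 1.** *The functions $\Psi$ and $\Sigma$ extend to continuous, strictly positive functions on $\mathbb R^d\times\mathbb R^d$ and $\mathbb R^d$. For every $M$, as $R=\sqrt t\to\infty$,*

$$\begin{aligned}G(y,t)={}&\int\varphi_R(x)\Big[\frac{\hat\varphi(y)}t\,\Psi\Big(\frac xR,\frac yR\Big)-\Sigma\Big(\frac xR\Big)\Big]\nu(dx)\\&+o(1)\Big(1+\frac{\Phi(y)}t\Big)\int\min\Big(1,\frac{\Phi(x)}{H(R)}\Big)|\nu|(dx).\end{aligned} \tag{8}$$

*The $o(1)$ is uniform in $|y|\le M\sqrt t$ and in $\nu$.*

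For a localized $\nu$ the last integral is of order $1/H(\sqrt t)$. This is what allows (8) to resolve the marginal regime.

### 2.3. Selection of the scaling solution

Call $\nu$ *regular* if there are a regularly varying function $N$, with index $2-2\beta\in[0,\kappa]$, and a locally finite signed measure $\sigma$, such that

$$\int_{|x|\le R}\Phi\,d|\nu|=O(N(R)),\qquad \frac1{N(R)}\int\chi\Big(\frac xR\Big)\varphi(x)\,\nu(dx)\to\int\chi\,d\sigma \tag{9}$$

for all continuous, compactly supported $\chi$ on $\mathbb R^d$. Put

$$g(u)=\int\Psi(x,u)\,\sigma(dx),\qquad f=\hat hg,\qquad \delta=\beta+\frac\kappa2-1 .$$

**Theorem 2.** *If $\nu$ is regular, then locally uniformly in $u$,*

$$G(u\sqrt t,t)=\frac{N(\sqrt t)}t\,[f(u)+o(1)], \tag{10}$$

*and $f\equiv0$ only if $\sigma=0$. If $\delta>0$, then uniformly in $|y|\le M\sqrt t$,*

$$G(y,t)=\frac{N(\sqrt t)}{H(\sqrt t)}\Big[\frac{\hat\varphi(y)}t\,g\Big(\frac y{\sqrt t}\Big)-\frac{g(0)}\delta+o\Big(1+\frac{\Phi(y)}t\Big)\Big]. \tag{11}$$

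Up to slowly varying factors, the prefactors in (10) and (11) are $t^{-\beta}$ and $t^{-\delta}$. For $|y|\ll\sqrt t$ the bracket in (11) reduces to $g(0)[\hat\varphi(y)/t-1/\delta]$. This is the small-distance scaling form, with length scale $t^{1/\kappa}$. When $g(0)\ne0$, the distribution crosses its stationary value asymptotically on the surface $\hat\varphi(y)=t/\delta$.

Now suppose that $G_0(x)=[A(\theta)+o(1)]\,r^{-a}$ at infinity, with $A\not\equiv0$ continuous and $a>2-\kappa$. By (5), $\varphi P^*\sim hp_\infty$, which has degree $2-d$. Integration in polar coordinates then verifies (9), with the following data. Here $\delta_0$ is the unit mass at the origin and $f_1(u)=\hat h(u)\Psi(0,u)$.

| Tail | $N(R)$ | $\sigma$ | $G(u\sqrt t,t)$ |
|---|---|---|---|
| $a<2$ | $R^{2-a}$ | $A\,r^{-a}hp_\infty\,dx$ | $t^{-a/2}f(u)$ |
| $a=2$ | $\log R$ | $\bar A\,\delta_0$ | $\frac12\bar A\,t^{-1}\log t\;f_1(u)$ |
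| $a>2$ | $1$ | $Q\,\delta_0$ | $Q\,t^{-1}f_1(u)$ |

The amplitudes are

$$\bar A=\int_{r=1}Ahp_\infty,\qquad Q=\int\varphi(x)\,[P(x,0)-P^*(x)]\,dx. \tag{12}$$

The last row needs no power-law tail: it holds whenever $\int\Phi\,d|\nu|<\infty$. We call $Q$ the *charge*. Whenever the relevant amplitude is nonzero, $\beta=\min(a/2,1)$.

Regular variation is also necessary. Say that $G$ *has a scaling form* if $G(u\sqrt t,t)/c(t)$ converges to a limit that is not identically zero, locally uniformly in $u\ne0$, for some positive function $c$.

**Theorem 3.** *Let $\nu$ have one sign outside some ball, and exclude the case in which the integral $Q$ converges and equals zero. Then $G$ has a scaling form if and only if $\nu$ is regular with $\sigma\ne0$. In that case $c$ is asymptotic to a regularly varying function of index $-\beta$, with $1-\kappa/2\le\beta\le1$.*

### 2.4. Beyond the marginal solution

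In one dimension the excluded case can be classified too. Let $d=1$, $D=1$ and $F=-V'$, with $xV'\to b>1$ in the sense of (H1). Define

$$\varphi_0=1,\qquad \varphi_n(x)=\int_0^xdy\,e^{V(y)}\int_0^ydz\,e^{-V(z)}\varphi_{n-1}(z),\qquad Q_n=\int\varphi_n\,d\nu .$$

Assume $G_0\sim Ax^{-a}$ with $A\ne0$ and $a>1-b$, or write $a=\infty$ if $G_0$ decays faster than every power. The charges $Q_n$ converge for $1\le n<a/2$, and $Q_1=Q$.

**Theorem 4.** *If some $Q_n$ with $1\le n<a/2$ is nonzero, let $\beta$ be the least such $n$. If there is none and $a<\infty$, let $\beta=a/2$. Then (10) and (11) hold with $N(R)=R^{2-2\beta}$ and*

$$g(u)=C\;{}_1F_1\Big(\beta+\frac{b+1}2;\frac{b+3}2;-\frac{u^2}4\Big),\qquad C\ne0. \tag{13}$$

*In the second case, $N$ has an extra factor $\log R$ if $a$ is a positive even integer. In the first case,*

$$C=\frac{(-1)^{n-1}\,\Gamma\big(n+\frac{b+1}2\big)}{2^{b+1}\,\Gamma\big(\frac{b+1}2\big)\Gamma\big(\frac{b+3}2\big)}\;Q_n. \tag{14}$$

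In particular, the constant left undetermined in [1] for $a>2$ is $C=Q/[2^{b+1}\Gamma(\frac{b+1}2)]$, with $Q$ given by (6) and (12).

The $\varphi_n$ are linearly independent, so finitely many charges can be set to zero by changing $G_0$ on a bounded interval. Multiplying a bounded $G_0$ by a small constant keeps $P$ nonnegative. Hence every $\beta>1$ is attained by a probability distribution. These are the solutions found to be unstable in [1]; the one with exponent $\beta$ requires exactly $\lceil\beta\rceil-1$ charges to vanish.

## 3. Comments on the scaling solution

### 3.1. Why the threshold is universal

The following argument is heuristic and is not used in the proofs. Since $L\varphi=1$ and the deviation has zero mass, $\int\varphi P^*G\,dx$ is conserved whenever it converges. The product $\varphi P^*$ has degree $2-d$, whatever the value of $\kappa$.

Two things follow. The integral converges absolutely exactly when $a>2$. And a scaling solution $t^{-\beta}f(x/\sqrt t)$ contributes $t^{1-\beta}$ to it, so a finite nonzero charge forces $\beta=1$. The transition at $a=2$ is thus the point at which a second conserved quantity becomes finite.

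### 3.2. Relation with earlier results

For equation (1), the large-distance form with $\beta=0$ was found in [3–6]. The selection rule, the small-distance form and the logarithm at $a=2$ are due to [1, 2]. In that setting $h=\hat h=x^{b+1}$ and $p_\infty=x^{-b}/(b+1)$, and (10)–(13) reproduce their formulas. Transition densities of one-dimensional Bessel-like diffusions have been studied rigorously by Tauberian methods [7].

In higher dimensions, Ishige and Mukai [8] obtained precise profiles for radial inverse-square Schrödinger operators, including an inner expansion built on the radial analogue of $\varphi$. They treat the subcritical and null-critical cases. A normalizable steady state corresponds to the remaining, positive-critical case. Gallay, Joly and Raugel [9] proved self-similarity for direction-dependent diffusion matrices without a force.

For confining forces of order $1/r$, Lyapunov functions and functional inequalities give algebraic upper bounds [10, 11]. Brešar and Mijatović [12] gave lower bounds that match on a logarithmic scale, for coefficients with suitable radial asymptotics. These are bounds on norms, and do not give profiles or amplitudes. The extra power of $t$ gained by localized zero-mass data has an analogue in operator renewal theory [13]. Theorem 3 is in the spirit of the characterization of scaling in coagulation equations by Menon and Pego [14].

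Three tools are borrowed. The use of $\lambda(s)$ follows the theory of positive solutions of periodic operators [15]. Appendix B adapts the compactness method of Avellaneda and Lin [16]. Appendix D uses the familiar device of writing data with vanishing moments as derivatives [17].

## 4. Applications

### 4.1. A force whose strength depends on direction

Take $d\ge2$, $D=1$ and $F=-b(\theta)x/r^2$ at large $r$, with $b$ nonconstant and $\min b>d$. This force has no potential. Here $\lambda(s)$ is the top eigenvalue of $\Delta_\theta+s(s+d-2-b(\theta))$ on the sphere. The Rayleigh quotient gives

$$\min b+2-d\;\le\;\kappa\;<\;\bar b+2-d,$$

where $\bar b$ is the spherical mean. Modulating the force at fixed $\bar b$ therefore strictly lowers $\delta$, and slows the relaxation near the origin. The exponent $\beta(a)$ does not change.

### 4.2. Quenches and displacements

Let the system start in the steady state of another equation of the form (2), whose quantities we mark with a tilde. If $\tilde\kappa>\kappa$, then $G_0\to-1$ and $\beta=0$. If $\tilde\kappa<\kappa$, then (5) gives (9) with $N=R^2H/\tilde H$ and $\sigma=h\tilde p_\infty dx$, so $\beta=(\tilde\kappa-\kappa)/2$. In both cases $g(0)\neq0$, and

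$$\delta=\tfrac12\min(\kappa,\tilde\kappa)-1.$$

If instead $P(x,0)=P^*(x-x_0)$ with $x_0\neq0$ and $d\ge2$, then (5) gives $G_0=-x_0\cdot\nabla\log p_\infty+o(1/r)$. A displacement of the trap thus selects $\beta=1/2$.

## 5. Conclusion

The two-scale relaxation and the selection rule found in [1] hold for every equation satisfying (H1) and (H2). The initial condition enters through the weighted measure $\varphi\nu$. Its scaling limit determines the exponent, the profile and the amplitude, and the marginal regime is the one in which this limit is a point mass.

Some questions are not settled here. For $d\ge2$ and $Q=0$, (10) gives only $G=o(1/t)$, and the next exponent is not identified. We give no rates for the error terms. Absorbing boundaries and asymmetric problems on the full line are not treated.

## Appendix A. The steady state and the function $\varphi$

### A.1. Standard facts and barriers

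Below, $C$ and $c$ denote constants that may change from line to line, and $B_R$ is the closed ball of radius $R$. The diffusions generated by $L$ and $L_\infty$ are $X$ and $Y$. We use three groups of standard facts.

* **Local estimates** [18, 19]. By (H1), $L$ and $L^\dagger$ are uniformly elliptic and uniformly smooth near $x$ on the scale $\langle x\rangle$. The same holds for $L_\infty$ on the scale $|x|$. On that scale, derivatives of solutions are bounded by their supremum, and a nonnegative parabolic solution is bounded by a constant times its mean over a backward cylinder. A function $v\ge0$ on an annulus around $|x|=r$ obeys Harnack's inequality $\max v\le C(\min v+r^2\sup|Lv|)$ on that sphere, and likewise for the other operators.
* **Ergodicity** [20]. Suppose $W>0$ tends to infinity and $LW\le-1$ outside a ball. Then $X$ does not explode and has a unique stationary law, with a smooth positive density, to which it converges in total variation. By Dini's theorem the convergence is locally uniform in the starting point.
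* **Regular variation** [21]. If $N$ has index $\rho$, then $N(R')/N(R)\le C_\eta(R'/R)^{\rho+\eta}$ for $R'\ge R\ge1$ and $\eta>0$ (Potter). Also $\int_R^\infty N\,dr/r\sim N(R)/|\rho|$ if $\rho<0$, and $\int_1^RN\,dr/r\sim N(R)/\rho$ if $\rho>0$ (Karamata).

The principal eigenvalue is simple, so $\lambda(s)$ and $w_s$ depend smoothly on $s$. Constants give $\lambda(0)=0$. For $0<\eta<1$, the function $w=w_{s_0}^\eta w_{s_1}^{1-\eta}$ satisfies

$$r^2L_\infty w\le[\eta\lambda(s_0)+(1-\eta)\lambda(s_1)]\,w.$$

Pairing with the adjoint eigenfunction shows that $\lambda$ is convex. Touching $w_s$ from below by a multiple of $r^s$ gives $\lambda(s)\ge cs^2-C|s|$. Hence $\kappa$ exists, $\lambda<0$ on $(0,\kappa)$, $\lambda>0$ beyond $\kappa$, and $\lambda'(0)<0<\lambda'(\kappa)$.

**From now on fix $s$ with $\max(2,\kappa-1)<s<\kappa$.** Let $W_2,W_s$ be smooth positive functions equal to multiples of $w_2,w_s$ for $r\ge1$. By (H1) and (3) we can arrange that, for $r\ge r_0$,

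$$LW_2\le-1,\qquad LW_s\le0,\qquad L^\dagger z_2<0,\qquad L^\dagger z_s<0.$$

In particular $P^*$ exists. Let $\tau$ be the hitting time of $B_{r_0}$. Dynkin's formula, applied to $W_2$, to $W_s$, and to a cutoff function on the scale $|x|$, gives

$$\mathbb E_x\tau\le C\langle x\rangle^2,\qquad \mathbb P_x\Big(\max_{t\le T}|X_t|\ge R\Big)\le C\,\frac{\langle x\rangle^s+T}{R^s}, \tag{A.1}$$

$$\mathbb P_x\Big(\min_{t\le T}|X_t|\le|x|/2\Big)\le CT/|x|^2\qquad(|x|\ge1). \tag{A.2}$$

The last bound also holds for $Y$.

### A.2. Proof of Proposition 1

*Existence of $\varphi$.* Solve $L\psi_n=1$ in $B_n$ with a constant boundary value, chosen so that $\min_{B_{r_0}}\psi_n=0$. The boundary value is the maximum of $\psi_n$, so it is nonnegative. Outside $B_{r_0}$ the function $\psi_n+W_2$ is a supersolution, and it is therefore nonnegative on $B_n$. Since $L(\psi_n+W_2)$ is bounded, Harnack's inequality gives local bounds. A subsequential limit, shifted by a constant, satisfies $L\varphi=1$, $\varphi(0)=0$ and $\varphi\ge-CW_2$.

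*Growth of $\varphi$.* For large $C$, the function $C\varphi-W_s$ is a subsolution everywhere. Comparing its value at $0$ with its values on $|x|=R$ gives $H(R)\ge cR^s$ for large $R$. In particular $R^2/H(R)\to0$. Comparison on the annulus $r_0\le|x|\le R$ gives

$$\varphi(x)\le H(r_0)+CH(R)(|x|/R)^s.$$

By these bounds and Harnack's inequality, $\varphi(Rx)/H(R)$ has subsequential limits, locally uniformly on $\mathbb R^d$. Each limit $v\ge0$ solves $L_\infty v=0$ away from the origin, vanishes at the origin, and has maximum $1$ on the unit sphere.

Let $v_0=v-h\inf(v/h)$. Both $v_0$ and $h$ vanish at the origin, so the maximum principle shows that the extrema of $v_0/h$ over $B_r$ are attained on $|x|=r$. Harnack's inequality gives

$$\sup_{B_r}v_0/h\le C\inf_{B_r}v_0/h,$$

and the right side tends to $0$ as $r\to\infty$. Thus $v=h$. This proves the first limit in (5), and with it the regular variation of $H$. Uniqueness of $\varphi$ is proved after Lemma 3.

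*The tail of $P^*$.* Integrability and Harnack's inequality give $P^*=o(r^{-d})=o(z_2)$. Since $z_2$ is a positive supersolution, the comparison principle holds on exterior domains for functions that are $o(z_2)$. Hence, for $R\ge r_0$,

$$P^*\le z_s\max_{|x|=R}(P^*/z_s)\quad\text{on }|x|\ge R.$$

Fix a unit vector $e$. Every subsequential limit of $P^*(Rx)/P^*(Re)$ is then a positive solution of $L_\infty^\dagger p=0$ that is $O(z_s)=o(z_2)$ at infinity. The preceding argument, with exterior domains in place of balls and $r\to0$, shows that it equals $z_\kappa/z_\kappa(e)$.

To find the normalization, use the flux

$$J_r(v,p)=\int_{|x|=r}(pD\nabla v-vD\nabla p+vpF)\cdot\theta .$$

The vector field in the integrand has divergence $pLv-vL^\dagger p$. Therefore $J_R(\varphi,P^*)=\int_{B_R}P^*\to1$.

For the limiting coefficients, $J_r(w_{s'},z_\kappa)$ is proportional to $r^{s'-\kappa}$. Differentiating at $r=1$ gives

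$$(s'-\kappa)J_1(w_{s'},z_\kappa)=\lambda(s')\int_{r=1}w_{s'}z_\kappa.$$

Letting $s'\to\kappa$ and using (4), we get $J_1(h,p_\infty)=1$. Rescaling the relation $J_R(\varphi,P^*)\to1$ now yields the third limit in (5).

*Time reversal.* The operator $\hat L$ has diffusion matrix $D$ and force $2D\nabla\log P^*-F$, so it satisfies (H1). Its homogeneous eigenfunctions are $z_{\kappa-s'}/p_\infty$, so $\hat\lambda(s')=\lambda(\kappa-s')$. It therefore satisfies (H2), with the same $\kappa$ and the same steady state. Apply what has been proved to $\hat L$. The two resulting descriptions of $P^*$ show that $\max_{B_R}\hat\varphi/H(R)$ has a positive limit, and they give the second limit in (5) with the normalization (4). ∎

Everything proved below for $L$ thus also holds for $\hat L$, with $\hat\varphi,\hat h$ in place of $\varphi,h$.

## Appendix B. Solutions near the origin

Let $\mathcal C_R=B_R\times[-R^2,0]$. A *null solution* is a continuous function that solves $\partial_tv=L_\infty v$ for $x\ne0$ and vanishes at $x=0$.

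### B.1. The limiting equation

**Lemma 1.** *There are $\varepsilon\in(0,\frac13]$ and $C$ with the following property. For every null solution on $\mathcal C_1$ with $|v|\le1$ there is a function $\ell(t)$ such that, on $\mathcal C_{1/2}$,*

$$|v(x,t)/h(x)-\ell(t)|\le C|x|^{3\varepsilon},\qquad |\ell|\le C,\qquad|\ell(t)-\ell(t')|\le C|t-t'|.$$

*If $v>0$ for $x\ne0$, then $\ell>0$.*

*Proof.* The function $w_s(x)(1+t)^{-s/2}$ is a supersolution in $|x|<\eta\sqrt{1+t}$ when $\eta^2\le\min(1,2|\lambda(s)|/s)$. It is bounded below on the lateral boundary of that region. Comparison gives $|v|\le C|x|^s$ on every smaller cylinder, and interior estimates give $|\partial_tv|\le C|x|^{s-2}$. As $s>2$, $\partial_tv$ is itself a bounded null solution on a smaller cylinder. Hence $|L_\infty v|=|\partial_tv|\le C|x|^s$.

Fix $t$, and let $m_+(r)$ and $m_-(r)$ be the maximum and minimum of $v/h$ on $|x|=r$. Since $L_\infty w_2\le-c$, the functions

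$$m_+(r)h-v+Cr^sw_2\qquad\text{and}\qquad v-m_-(r)h+Cr^sw_2$$

are supersolutions in $B_r\setminus\{0\}$, and so are nonnegative. Apply Harnack's inequality to each on $|x|=r/2$, divide by $h$, and add. For $\omega=m_+-m_-$ this gives

$$\omega(r)+\omega(r/2)\le C[\omega(r)-\omega(r/2)]+C'r^{s+2-\kappa}.$$

So $\omega(r/2)\le\frac{C-1}{C+1}\,\omega(r)+C'r^{s+2-\kappa}$, where $s+2-\kappa>1$. Iteration gives $\omega(r)\le Cr^{3\varepsilon}$.

Nonnegativity of the same two functions shows that, on $r/2\le|x|\le r$, the ratio $v/h$ is within $Cr^{s+2-\kappa}$ of the interval $[m_-(r),m_+(r)]$. Summing over dyadic radii proves the first two bounds. Applied to $\partial_tv$, they give $|\partial_tv|\le Ch$, which proves the third.

For positivity, choose $C_1$ with $C_1L_\infty w_{\kappa+2}\ge h$, which is possible because $\lambda(\kappa+2)>0$. Then

$$(t+1-C_2\eta^2)\,h+C_1w_{\kappa+2}$$

is a subsolution. For a suitable $C_2$ independent of $\eta$, it is nonpositive on $B_\eta$ at $t=-1$. A small positive multiple of it lies below $v$ on $|x|=\eta$, and hence inside. Taking $\eta$ small gives $\ell>0$. ∎

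### B.2. The original equation

**Lemma 2.** *Let $U_R$ solve $\partial_tU=LU$ on $\mathcal C_R$, with $|U_R|\le1$, for a sequence $R\to\infty$. A subsequence of $U_R(Rx,R^2t)$ converges, uniformly on each $\mathcal C_\gamma$ with $\gamma<1$, to a constant plus a null solution.*

*Proof.* Away from $x=0$ this follows from interior estimates and (H1). Let $\chi_R$ be $U_R(\cdot,-R^2)$, extended by zero. Take $|x|\le\eta R$ and $t\ge-\gamma^2R^2$, and put $T=t+R^2$. Itô's formula and (A.1) give

$$|U_R(x,t)-\mathbb E_x\chi_R(X_T)|\le C\eta^s+o(1).$$

By the strong Markov property at $\tau$, ergodicity and (A.1),

$$\Big|\mathbb E_x\chi_R(X_T)-\int\chi_RP^*\Big|\le2\,\mathbb P_x(\tau>T/2)+o(1)\le C_\gamma\eta^2+o(1).$$

Pass to a subsequence along which $\int\chi_RP^*$ converges, and then let $\eta\to0$. ∎

The next lemma is the central estimate. It says that near the origin every solution is close to a combination of the two exact solutions $1$ and $t+\varphi$.

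**Lemma 3.** *Let $U$ solve $\partial_tU=LU$ on $\mathcal C_R$, with $R\ge2$ and $|U|\le1$. Then*

$$|\partial_tU(0,0)|\le C/H(R),\qquad |\partial_tU(x,0)|\le C/R^2\quad(|x|\le R/2), \tag{B.1}$$

$$|U(x,0)-U(0,0)-\varphi(x)\,\partial_tU(0,0)|\le C\Big(\frac{\langle x\rangle}R\Big)^\varepsilon\frac{\Phi(x)}{H(R)}\quad(|x|\le R). \tag{B.2}$$

*Proof.* Let

$$E(r)=\min_{\alpha',\alpha}\,\sup_{\mathcal C_r}|U-\alpha'-\alpha(t+\varphi)|.$$

We claim that for some small $\gamma$, all large $r$ and all solutions on $\mathcal C_r$, $E(\gamma r)\le\gamma^{\kappa+2\varepsilon}E(r)$.

Suppose that this fails along a sequence $r\to\infty$. Subtract the best approximation and normalize, so that $\sup_{\mathcal C_r}|U|=E(r)=1$. By Lemmas 2 and 1, the rescaled solutions have a limit that lies within $C\gamma^{\kappa+3\varepsilon}$ of a combination of $1$ and $h$ on $\mathcal C_\gamma$. Here $C$ depends on neither $\gamma$ nor the sequence. Since $(r^2t+\varphi(rx))/H(r)\to h(x)$ uniformly, we get $\limsup E(\gamma r)\le C\gamma^{\kappa+3\varepsilon}$. This is a contradiction if $C\gamma^\varepsilon<1$.

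Iterating the claim gives

$$E(r)\le C(r/R)^{\kappa+2\varepsilon},\qquad1\le r\le R. \tag{B.3}$$

Let $\alpha_r$ be an optimal coefficient of $t+\varphi$ at radius $r$. The oscillation of $t+\varphi$ on $\mathcal C_r$ is at least $H(r)$. Hence $|\alpha_R|\le C/H(R)$. For $r\le r'\le\min(2r,R)$, Potter's bound gives

$$|\alpha_r-\alpha_{r'}|\le\frac{C(r/R)^{\kappa+2\varepsilon}}{H(r)}\le\frac{C(r/R)^\varepsilon}{H(R)}.$$

An interior estimate on $\mathcal C_1$ gives $|\partial_tU(0,0)-\alpha_1|\le CE(1)$. Summing over dyadic radii,

$$|\alpha_r-\partial_tU(0,0)|\le C(r/R)^\varepsilon/H(R).$$

With $r=R$ this proves the first bound in (B.1). With $r=\langle x\rangle$, together with $|U(x,0)-U(0,0)-\alpha_r\varphi(x)|\le2E(r)$, it proves (B.2). Finally, for $r=2\langle x\rangle$ an interior estimate gives $|\partial_tU(x,0)-\alpha_r|\le CE(r)/r^2\le C/R^2$, which proves the second bound in (B.1). ∎

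Uniqueness of $\varphi$ follows. By Appendix A, any other solution $\tilde\varphi$ that is bounded below grows as $R^{\kappa+o(1)}$. Apply (B.3) to $t+\tilde\varphi$ and let $R\to\infty$. This gives $E(r)=0$ for all $r$, so $\tilde\varphi-\varphi$ is constant.

**Lemma 4 (matching).** *Let $U_R$ solve $\partial_tU=LU$ for $t>0$, for a sequence $R\to\infty$. Suppose that $U_R(Rx,R^2t)$ is uniformly bounded on compact subsets of $\mathbb R^d\times(0,\infty)$, and that*

$$U_R(Rx,R^2)-U_R(0,R^2)\to h(x)\,m(x)\qquad(x\ne0).$$

*Then $m$ extends continuously to $0$, $H(R)\,\partial_tU_R(0,R^2)\to m(0)$, and uniformly in $|x|\le MR$,*

$$H(R)\,[U_R(x,R^2)-U_R(0,R^2)]=\varphi(x)\,m(x/R)+o(\Phi(x)). \tag{B.4}$$

*Proof.* For $\eta R\le|x|\le MR$, (B.4) follows from interior estimates and (5). Put $m_R=H(R)\,\partial_tU_R(0,R^2)$. For $|x|\le\eta R$, Lemma 3 on a cylinder of radius $R/2$ shows that the left side of (B.4) is $\varphi(x)m_R+O(\eta^\varepsilon\Phi(x))$. Comparing the two expressions at $|x|=\eta R$ gives $\limsup|m_R-m(\eta\theta)|\le C\eta^\varepsilon$ for every unit vector $\theta$. Letting $\eta\to0$ proves all three assertions. ∎

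## Appendix C. Derivation of the scaling solution

### C.1. The propagator

Let $p_t(x,y)$ be the transition density of $X$ from $x$ to $y$, and put $K_t(x,y)=p_t(x,y)/P^*(y)$. It solves $\partial_tK=L_xK=\hat L_yK$, and time reversal interchanges $x$ and $y$. Since $\nu$ has zero mass,

$$G(y,t)=\int[K_t(x,y)-K_t(0,y)]\,\nu(dx). \tag{C.1}$$

Let $t\ge1$ and $|y|\le M\sqrt t$. Bound $p_t(x,y)$ by its mean over a cylinder of size comparable to $\langle y\rangle$, and use (A.2) and (5). This gives, for all $x$,

$$K_t(x,y)\le C_M\frac{\Phi(y)}{\langle y\rangle^2}\min\Big(1,\frac t{|x|^2}\Big)\le C_M'\frac{H(\sqrt t)}t\min\Big(1,\frac t{|x|^2}\Big). \tag{C.2}$$

In particular $K_t(x,0)\le C$ for all $x$. By time reversal, $K_t(0,y)\le C$ for all $y$.

We identify limits as follows. Let $v$ be a bounded solution of $\partial_tv=L_\infty v$ for $t>0$. Suppose that it is continuous at $x=0$ with constant value $v_0$, and takes the initial data $\chi$ locally uniformly on $x\ne0$. Itô's formula gives

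$$v(x,t)=v_0\,[1-S_t(x)]+\int q_t(x,u)\chi(u)\,du. \tag{C.3}$$

Here $Y$ cannot escape to infinity, because $w_s(Y)$ is a supermartingale. Its absorption time has no atoms, because $S_t(x)$ solves the parabolic equation and so is continuous in $t$.

First consider $K_{R^2t}(Rx,0)$. By (C.2) and Lemma 2 it has subsequential limits, and their initial data vanish. Ergodicity gives

$$K_t(0,0)=\mathbb E_0K_1(X_{t-1},0)\to\int K_1(x,0)P^*(x)\,dx=1.$$

Hence, by (C.3),

$$K_{R^2t}(Rx,0)\to1-S_t(x). \tag{C.4}$$

In particular $S$ is a positive null solution. By Lemma 1, $\Sigma$ is continuous and positive.

Next consider $\mathbb E_{Rx}\chi(X_{R^2t}/R)$, with $\chi$ smooth and compactly supported away from $0$. It differs from $\chi(x)$ by $O(t)$, and by (A.1) it tends to zero at $x=0$. By Lemma 2 and (C.3), $R^dp_{R^2t}(Rx,Ru)\to q_t(x,u)$ weakly in $u$. Interior estimates make the convergence locally uniform. With (5) we obtain

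$$\frac{R^2}{H(R)}K_{R^2t}(Rx,Ru)\to k_t(x,u):=\frac{q_t(x,u)}{p_\infty(u)}\qquad(x,u\ne0). \tag{C.5}$$

The left side of (C.5) is locally bounded by (C.2), and it tends to zero if $x=0$ or $u=0$. By Lemma 2, $k$ is therefore a null solution in each variable.

Lemma 1 in the variable $u$ shows that $k/\hat h(u)$ is bounded for bounded $u$ and for $t$ in compact sets, uniformly in $x$. Lemma 1 in the variable $x$ then shows that, on bounded sets, $\Psi$ is bounded and is equicontinuous in $x$ uniformly in $u$. The same holds with the variables interchanged, so $\Psi$ extends continuously.

The positivity statement of Lemma 1, applied first in $u$ and then to the null solution $k/\hat h(u)$ in $x$, gives $\Psi>0$ everywhere. Finally, (C.2) yields

$$\Psi(x,u)\le C_M\langle x\rangle^{-\kappa-2}\qquad(|u|\le M). \tag{C.6}$$

### C.2. Proof of Theorem 1

Let $t=R^2$ and $|y|\le MR$. Fix a large $\Lambda$, and consider first $|x|\le\Lambda R$. Lemma 4 and (C.4) give

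$$K_t(x,0)-K_t(0,0)=\frac{-\varphi(x)\Sigma(x/R)+o(\Phi(x))}{H(R)}. \tag{C.7}$$

We claim that, uniformly in $x$ and $y$,

$$K_t(x,y)-K_t(x,0)-K_t(0,y)+K_t(0,0)=\frac{\varphi(x)\hat\varphi(y)\Psi(x/R,y/R)+o(\Phi(x)\Phi(y))}{R^2H(R)}. \tag{C.8}$$

By compactness it suffices to prove this along sequences $y=y_R$ for which $y_R/R\to u$ and $\hat\varphi(y_R)/\Phi(y_R)\to\xi$. Set

$$U_R(x,t')=\frac{R^2}{\Phi(y_R)}\,[K_{t'}(x,y_R)-K_{t'}(x,0)].$$

This solves $\partial_{t'}U=LU$. For $t'/R^2$ in a compact subset of $(0,\infty)$, (C.2) and Lemma 3 in the variable $y$ give

$$|U_R(x,t')|\le C\min(1,R^2/|x|^2). \tag{C.9}$$

The same lemma and $K_{t'}(0,\cdot)\le C$ give $U_R(0,R^2)=O(R^2/H(R))=o(1)$. For fixed $x\ne0$, (C.5) and Lemma 4 in the variable $y$ give

$$U_R(Rx,R^2)\to\xi\,h(x)\Psi(x,u).$$

Lemma 4 in the variable $x$ now gives (C.8).

Adding (C.7) and (C.8) gives the integrand of (8), with the stated error, for $|x|\le\Lambda R$.

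For $|x|>\Lambda R$, (C.2) and (C.9) show that

$$K_t(x,y)-K_t(0,y)=-1+[O(\Lambda^{-2})+o(1)]\,(1+\Phi(y)/t).$$

By (C.6), and (A.2) for $Y$, the integrand of (8) has the same form. Let $R\to\infty$ and then $\Lambda\to\infty$. The estimate is then uniform in $x\in\mathbb R^d$, and (C.1) completes the proof. ∎

### C.3. Proof of Theorem 2

*Large distances.* Assume the first condition in (9), and assume the second only along a sequence $R\to\infty$. We show that along this sequence, locally uniformly in $u\in\mathbb R^d$ and $t>0$,

$$\frac{R^2}{N(R)}\,G(Ru,R^2t)\to v_\sigma(u,t):=\frac{\hat h(u)}{t^{1+\kappa/2}}\int\Psi\Big(\frac x{\sqrt t},\frac u{\sqrt t}\Big)\sigma(dx). \tag{C.10}$$

The integral converges by (C.6), since $|\sigma|(B_r)\le Cr^\kappa$ for $r\ge1$.

Split (C.1) with a continuous cutoff at $|x|\approx\Lambda R$. In the inner part, (C.7) contributes $O(N/H)=o(N/R^2)$, and (C.8) gives the truncated right side of (C.10). In the outer part, (C.2) and a dyadic decomposition bound the term $K(x,y)$ by

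$$\frac{CH(R)}{R^2}\sum_{j\ge0}(2^j\Lambda)^{-2}\,\frac{N(2^j\Lambda R)}{H(2^j\Lambda R)}\le\frac{CN(R)}{\Lambda R^2}.$$

The term $K(0,y)$ contributes at most $CT(R)$, where $T(R)=|\nu|(|x|>R)$. If $\beta<0$, then $N/R^2\to\infty$. If $\beta\ge0$, a dyadic sum gives $T=O(N/H)$. In both cases $T=o(N/R^2)$. Letting $\Lambda\to\infty$ proves (C.10), and hence (10).

*Recovery of $\sigma$.* Define the measures

$$\pi_t(x,du)=t^{-1-\kappa/2}\,\Psi(x/\sqrt t,u/\sqrt t)\,h(u)\hat h(u)p_\infty(u)\,du.$$

For $x\ne0$, scale invariance shows that $\pi_t(x,du)=q_t(x,u)h(u)\,du/h(x)$. This is the transition law of the generator $L^hv=L_\infty(hv)/h$. Since $L^h(1/h)=0$ and $L^h|x|^2\le C$, that process reaches neither $0$ nor infinity in finite time. So $\pi_t(x,\cdot)$ is a probability measure with second moment at most $|x|^2+Ct$. By tightness and the continuity of $\Psi$, this remains true at $x=0$. In particular,

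$$\int f_1\,h\,p_\infty\,du=1. \tag{C.11}$$

It follows that $\pi_t(x,\cdot)$ tends to the point mass at $x$ as $t\to0$, for every $x$. For continuous, compactly supported $\chi$ and $t\le1$, (A.2) gives $|\int\chi\,d\pi_t(x,\cdot)|\le C\langle x\rangle^{-\kappa-2}$. Dominated convergence yields

$$\int\chi\,d\sigma=\lim_{t\to0}\int v_\sigma(u,t)\,\chi(u)\,h(u)\,p_\infty(u)\,du. \tag{C.12}$$

When (10) holds, $v_\sigma(u,t)=t^{-\beta}f(u/\sqrt t)$. So $f$ determines $\sigma$, and $f\equiv0$ implies $\sigma=0$.

*Small distances.* Apply Lemma 4 for $\hat L$ to $R^2G/N(R)$. With $t=R^2$ it gives

$$G(y,t)-G(0,t)=\frac{N(R)}{tH(R)}\,[\hat\varphi(y)g(y/R)+o(\Phi(y))],$$

$$\partial_tG(0,t)=\frac{N(R)}{tH(R)}\,[g(0)+o(1)].$$

The kernel $K_t(x,0)$ is bounded and tends to $1$ for each $x$, so $G(0,t)\to0$. As a function of $t$, $N/H$ has index $-\delta<0$. Integrating the second relation from $t$ to $\infty$ by Karamata's theorem gives

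$$G(0,t)=-\frac{N(R)}{H(R)}\Big[\frac{g(0)}\delta+o(1)\Big].$$

This proves (11). ∎

### C.4. Proof of Theorem 3

Sufficiency is Theorem 2. For necessity, suppose that $G(u\sqrt t,t)/c(t)\to f(u)\not\equiv0$. Put $N_0(R)=\int_{B_R}\Phi\,d|\nu|$. If $N_0$ is bounded, then $\nu$ is regular with $\sigma=Q\delta_0\ne0$, and we are done. We may therefore assume that $N_0\to\infty$ and, changing sign if necessary, that $\nu\ge0$ outside a ball.

*Step 1: $c$ varies regularly.* Choose a smooth $\chi$, compactly supported away from $0$, with $\int f\chi=1$. Then $I(t)=\int G(u\sqrt t,t)\chi(u)\,du\sim c(t)$. Write $\hat L_R$ for the rescaled form of $\hat L$. Integration by parts gives

$$tI'(t)=\int G(u\sqrt t,t)\,\big[\hat L_{\sqrt t}^\dagger\,\chi-\tfrac12\nabla\cdot(u\chi)\big]\,du.$$

The bracket converges uniformly, so $tI'/I$ has a limit, which we call $-\beta$. Thus $N(R)=R^2I(R^2)$ is regularly varying with index $2-2\beta$. By (C.2), $N=O(H)$, so this index is at most $\kappa$.

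*Step 2: $N_0=O(N)$.* Evaluate (C.1) at $t=R^2$ and $|y|=R$. By (C.7), (C.8), the positivity of $\Psi$ and $N_0\to\infty$, the region $|x|\le R$ contributes at least a positive constant times $N_0(R)/R^2$. Since $K\ge0$ and $K_t(0,y)\le C$, the remaining region contributes at least $-CT(R)$. Therefore

$$N_0(R)\le CN(R)+CR^2T(R). \tag{C.13}$$

If $\beta<0$, the last term is $o(N)$. If $\beta\ge0$, insert (C.13) into

$$T(R)\le C\sum_{j\ge1}\frac{N_0(2^jR)}{H(2^jR)}.$$

Since $T$ is nonincreasing, this gives $T\le CN/H+C(R^2/H)\,T$, and so $T=O(N/H)$. In both cases $N_0=O(N)$. In particular the index of $N$ is nonnegative.

*Step 3: convergence.* By Step 2, the rescaled measures in (9) have subsequential limits. By (C.10), each limit $\sigma$ satisfies $v_\sigma(u,t)=t^{-\beta}f(u/\sqrt t)$. It is therefore nonzero, and by (C.12) it does not depend on the subsequence. Hence (9) holds. ∎

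## Appendix D. Proof of Theorem 4

Here $\hat L=L$, $h=\hat h=x^\kappa$ and $p_\infty=x^{1-\kappa}/\kappa$, with $\kappa=b+1$. By induction and Karamata's theorem, $\varphi_nP^*$ is of order $x^{2n-1}$ for $n\ge1$. So $Q_n$ converges absolutely for $n<a/2$.

*The case $a\le2$ or $Q_1\neq0$.* Theorem 2 applies with $\sigma\ne0$. The profile $f$ vanishes at $0$ and solves

$$f''+\Big(\frac u2-\frac bu\Big)f'+\beta f=0.$$

The exponents of this equation at $u=0$ are $0$ and $\kappa$. Hence $f$ is a nonzero multiple of

$$e_\beta(u)=u^\kappa\,{}_1F_1\big(\beta+\tfrac\kappa2;1+\tfrac\kappa2;-\tfrac{u^2}4\big).$$

Since $e_1=u^\kappa e^{-u^2/4}$, (C.11) gives $f_1=e_1/[2^\kappa\Gamma(\kappa/2)]$. This is (14) for $n=1$.

*Reduction to that case.* For $a>2$, define $\mathcal T\nu$ as the measure with density

$$P^*(x)\int_x^\infty\frac{\nu((y,\infty))}{P^*(y)}\,dy.$$

Its total variation is at most $\int\varphi\,d|\nu|<\infty$. By Karamata's theorem, its density relative to $P^*$ is asymptotic to

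$$\frac{A\,x^{2-a}}{(a-2)(a+b-1)}.$$

If $a=\infty$, it again decays faster than every power.

If $v'(0)=0$, then $v(x)-v(0)=\int_0^xdy\,P^*(y)^{-1}\int_0^yP^*Lv$. Fubini's theorem gives

$$\int v\,d\nu=\int Lv\;d(\mathcal T\nu). \tag{D.1}$$

This applies to $v=\varphi_n$ with $n<a/2$, and shows that $Q_n(\nu)=Q_{n-1}(\mathcal T\nu)$, where $Q_0$ is the mass. It also applies to $v=K_t(\cdot,y)$, because $Lv=\partial_tK_t(\cdot,y)$ is bounded, by (C.2) and an interior estimate in $y$.

Consequently, if $Q_1(\nu)=0$, then $\mathcal T\nu$ has zero mass and tail exponent $a-2$, and the corresponding solutions satisfy $G[\nu]=\partial_tG[\mathcal T\nu]$.

Apply $\mathcal T$ exactly $j=\lceil\beta\rceil-1$ times. The result has either a nonzero first charge $Q_n$, or a tail exponent in $(0,2]$ with nonzero coefficient. It is therefore covered by the first case, with exponent $\beta-j$, and

$$G[\nu]=\partial_t^jG[\mathcal T^j\nu].$$

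*Differentiating the scaling limit.* By interior estimates, (C.10) for $\mathcal T^j\nu$ may be differentiated in $t$ for $u\ne0$. By (B.1), the rescaled time derivatives are bounded on compact sets that include $u=0$, and they tend to zero at $u=0$. Moreover,

$$\partial_t\big[t^{-\beta'}e_{\beta'}(x/\sqrt t)\big]=-\big(\beta'+\tfrac\kappa2\big)\,t^{-\beta'-1}e_{\beta'+1}(x/\sqrt t),$$

as one sees from the power series. None of the factors $\beta'+\kappa/2$ vanishes, so (13) and (14) follow. Lemma 2 makes the convergence in (10) locally uniform. The small-distance argument of Appendix C.3 uses only this convergence, $G(0,t)\to0$ and $\delta>0$, so it gives (11). ∎
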